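# Product rigidity for piecewise smooth metrics of nonnegative isotropic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orshanskiy proved that a nonnegatively curved piecewise flat metric on $S^2\times S^2$ is a product. We prove the same conclusion for metrics glued from curved simplices, assuming only nonnegative isotropic curvature. This hypothesis does not in general imply any lower curvature bound in the sense of Alexandrov. The result extends to all products of complex projective spaces. We also extend the Gallot–Meyer structure theorem to piecewise smooth metrics in every dimension. The proofs rest on a Bochner theorem and a de Rham decomposition theorem for piecewise smooth metrics with cone angles at most $2\pi$.

## 1. Results

A *Riemannian polyhedral manifold* is a closed connected combinatorial $n$-manifold $X$ with a smooth Riemannian metric $g$ on each closed $n$-simplex, these metrics inducing the same metric on common faces. We give $X$ its length metric. Faces of codimension one and two are called *facets* and *ridges*.

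The curvature of $X$ has three parts:

* the curvature tensor $R$ of the simplices;
* on each facet, the sum $A=\nabla\nu+\nabla'\nu'$ of the two second fundamental forms, where $\nu,\nu'$ are the outward unit normals. We denote its eigenvalues by $\kappa_a$ and its orthonormal eigenvectors by $e_a$;
* at each point of a ridge, the sum $\theta$ of the dihedral angles, which may vary along the ridge.

We say that $X$ has *nonnegative curvature operator* if its simplices do, $A\ge0$, and $\theta\le2\pi$. For $n\ge4$, we say that $X$ has *nonnegative isotropic curvature* if its simplices do, $\kappa_a+\kappa_b\ge0$ for $a\ne b$, and $\theta\le 2\pi$. The middle condition says exactly that the curvature concentrated on the facet has nonnegative isotropic curvature [Fr, Example 3.24].

**Theorem A.** *Let $X$ be a simply connected Riemannian polyhedral manifold of even dimension $n\ge4$ with nonnegative isotropic curvature. Then $X$ is isometric to a product $X_1\times\dots\times X_k$ with $b_2(X_i)\le1$ for every $i$. In particular:*

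1. *If $n=4$, then $X$ is homeomorphic to $S^4$ or $\mathbb{CP}^2$, or is isometric to a product of two 2-spheres.*
2. *If $X$ is homotopy equivalent to $\prod_j\mathbb{CP}^{m_j}$, then $X$ is isometric to $\prod_j X_j$ with $X_j$ homotopy equivalent to $\mathbb{CP}^{m_j}$.*

Here and below, the factors are closed Lipschitz manifolds with length metrics.

**Theorem B.** *A simply connected Riemannian polyhedral manifold with nonnegative curvature operator is isometric to a product in which each factor*

* *has the real cohomology ring of a sphere or of a complex projective space, or*
* *is isometric to an irreducible compact symmetric space.*

*If the simplices are flat, every factor is of the first kind.*

### Previous results and what is new

*Euclidean simplices* ($R=0$, $A=0$, $\theta\le2\pi$). Cheeger [Ch] proved that harmonic forms are parallel. Orshanskiy [Or] deduced that such a metric on $S^2\times S^2$ is a product. Panov [Pa, §2.2] obtained unitary holonomy from a cohomological condition. He also remarked that $S^4$ and $\mathbb{CP}^2$ are the only orientable four-dimensional examples with irreducible holonomy.

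The strongest result I know in this class is the solution of Petrunin's smoothing conjecture by Ricci flow. It is due to Lebedeva, Matveev, Petrunin and Shevchishin [LMPS] in dimension three, and to Bamler and Cabezas-Rivas [BC] in all dimensions. I rely on [FLS] for the description of [BC]. Lavoyer, Lee and Schulze have also announced a smoothing theorem for polyhedral manifolds. The Euclidean case of Theorem B should be accessible from smoothing, and I claim no priority for that case.

*Smooth metrics* ($A=0$, $\theta=2\pi$). For these, Theorem A is due to Micallef and Wang [MW], and Theorem B to Gallot and Meyer [GM]. Ricci flow identifies the smooth factors more precisely than we do here. Isotropic curvature cannot be replaced by sectional curvature: Brendle and Hung [BH] have constructed a metric of positive sectional curvature on $S^2\times S^2$.

*What is new.* Theorems A and B allow all three kinds of curvature at once, with variable cone angles and corners of every codimension. Theorem A also goes beyond the Alexandrov setting of the smoothing conjecture. For example, the double of a 2-convex, nonconvex smooth domain in $\mathbb R^4$ has nonnegative isotropic curvature in our sense, but has no lower Alexandrov curvature bound. No smoothing theorem is used below.

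Every triangulation of a topological 4-manifold is combinatorial, by the Poincaré conjecture. So Theorem A(1) contains the product theorem of [Or].

### The two main tools

Along a facet, identify the tangent spaces of the two simplices by the identity on the facet and by $\nu\mapsto-\nu'$. A tensor field is *matching* if its two traces agree under this identification on every facet. It is *parallel* if it is matching and is parallel on each simplex.

Let $\mathcal R$ be the Weitzenböck endomorphism, defined by $(d+\delta)^2=\nabla^*\nabla+\mathcal R$. For $0<p<n$, consider the condition

$(\mathrm B_p)$: $\ \mathcal R\ge0$ on $p$-forms; every sum of $p$ of the $\kappa_a$, and every sum of $n-p$ of them, is nonnegative; and $\theta\le2\pi$.

Nonnegative curvature operator implies $(\mathrm B_p)$ for all $p$ [GM]. For even $n$, nonnegative isotropic curvature implies $(\mathrm B_2)$ [MW]. We prove Theorem A under $(\mathrm B_2)$, in every dimension $n\ge4$.

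**Theorem C.** *If $X$ is oriented and satisfies $(\mathrm B_p)$, then every class in $H^p(X;\mathbb R)$ contains exactly one parallel form.*

A *splitting* is an orthogonal decomposition $E\oplus F$ of the tangent spaces into oriented subspaces whose volume forms are parallel.

**Theorem D.** *If $X$ is simply connected and $\theta\le2\pi$, then every splitting is induced by an isometry $X\cong X_1\times X_2$.*

Theorem D assumes nothing about $R$ or $A$.

The facet condition cannot be weakened to $\operatorname{tr}A\ge0$. Take the double of a thin tube about $S^2\subset\mathbb R^3\subset\mathbb R^4$. It is homeomorphic to $S^2\times S^2$ and has $R=0$, $\theta=2\pi$ and $\operatorname{tr}A\ge0$. But $A$ has rank three at some points, so by Lemma 7 there is no nonzero parallel 2-form.

**Notation.** Let $Z$ be the $(n-2)$-skeleton and put $X^\circ=X\setminus Z$. Fermi coordinates across facets make $X^\circ$ a smooth manifold on which $g$, and every piecewise smooth matching tensor, is locally Lipschitz. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Throughout, $X$ is oriented.

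## 2. The Bochner theorem

### 2.1 The integral identity

Let $\mathcal H$ be the space of matching forms of class $H^1$ on each simplex. On each simplex put $D=d+\delta=\sum c(e_i)\nabla_{e_i}$, where $c(v)=v^\flat\wedge{}-\iota_v$. We identify bivectors with skew maps by $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$.

For a matching tensor and a vector $v$ tangent to a facet, the Gauss and Weingarten formulas give
$$\nabla_v-\nabla'_v=\nu\wedge Av. \tag{1}$$

Let $\Pi_a$ be the projection onto the span of the monomials that contain exactly one of $\nu,e_a$. Then, for $\omega\in\mathcal H$,
$$\|D\omega\|^2=\|\nabla\omega\|^2+(\mathcal R\omega,\omega)+\int_{\rm facets}\sum_a\kappa_a|\Pi_a\omega|^2. \tag{2}$$

To prove this, first let $\omega$ be piecewise smooth. Integration by parts on a simplex produces the boundary term $-\sum_a\langle c(\nu)c(e_a)\nabla_{e_a}\omega,\omega\rangle$. Add the terms from the two sides of a facet, and use (1) together with $c(\nu)c(e_a)(\nu\wedge e_a)=-\Pi_a$. This gives (2).

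Piecewise smooth forms are dense in $\mathcal H$. Indeed, truncate $\omega$ to make it bounded, multiply by a logarithmic cutoff vanishing near $Z$, and mollify on $X^\circ$. So (2) holds on $\mathcal H$.

By the trace inequality, (2) implies that for every $\varepsilon>0$,
$$\|\nabla\omega\|^2\le(1+\varepsilon)\|D\omega\|^2+C_\varepsilon\|\omega\|^2\qquad(\omega\in\mathcal H). \tag{3}$$

### 2.2 Regularity

Let $\Omega$ be the complex of forms that are smooth on each simplex and whose pullbacks to common faces agree. It computes the ring $H^*(X;\mathbb R)$ [Du, Ch. 2]. Let $d$ also denote the $L^2$ closure of $d|_\Omega$, and let $\delta$ be its adjoint.

**Proposition 1.** *If $\theta\le2\pi$, then $\operatorname{dom}d\cap\operatorname{dom}\delta\subset\mathcal H$.*

The angle condition enters through the following computation, of a kind that goes back to Cheeger.

**Lemma 2.** *On a flat 2-dimensional cone of angle $\theta\le2\pi$, let $\eta$ be an $L^2$ form of bounded support. Suppose that, away from the vertex, $\eta$ is locally $H^1$ and $D\eta\in L^2$. Then $\|\nabla\eta\|\le\|D\eta\|$.*

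*Proof.* Use the flat coordinate $re^{it}$. The even and odd parts of $\eta$ correspond to complex functions $f$ with $f(r,t+\theta)=e^{-ij\theta}f(r,t)$, where $j=0$ and $j=1$ respectively. The operator $D$ corresponds to $2\bar\partial$.

The Fourier modes of $f$ are $u(r)e^{i\mu t}$ with $\mu\in(2\pi/\theta)\mathbb Z-j$. Since $\theta\le2\pi$, no $\mu$ lies in $(-1,0)$. For $h=u'-\mu u/r\in L^2(r\,dr)$ we have
$$\int_\rho^\infty|h|^2r\,dr=\int_\rho^\infty\Big(|u'|^2+\frac{\mu^2|u|^2}{r^2}\Big)r\,dr+\mu|u(\rho)|^2.$$
If $\mu\ge0$, discard the last term. If $\mu\le-1$, then $r^\mu$ is not in $L^2(r\,dr)$ near $0$, so $u=r^\mu\int_0^r s^{-\mu}h(s)\,ds$. Cauchy–Schwarz then gives $u(\rho)\to0$. Let $\rho\to0$ and sum over $\mu$. ∎

*Proof of Proposition 1.* We show by induction on $k$ that $\omega\in\operatorname{dom}d\cap\operatorname{dom}\delta$ is of class $\mathcal H$ near each point $p$ of an open face $\tau$ of codimension $k$. Multiplying by a cutoff, we may assume that $\omega$ has arbitrarily small support near $p$.

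Let $g_0$ be the piecewise constant metric $g(p)$. Choose piecewise affine coordinates $(y,z)\in\mathbb R^{n-k}\times\Gamma$ in which $g_0$ is a product. Here $\Gamma$ is a $k$-dimensional polyhedral cone and $\tau=\{z=0\}$. Put $r=|z|$.

**Step 1: $\partial_y\omega\in L^2$.** Fix one coordinate $y^a$. Let $T_h$ be pullback by translation in this coordinate, and let $\iota$ be contraction with $\partial_{y^a}$. Put
$$Q_h=\frac{T_h-1}{h},\qquad M_h=\frac1h\int_0^hT_t\,dt.$$
Cartan's formula $Q_h=d\iota M_h+\iota M_hd$ holds on forms in $\Omega$ of small support, and by closure on such forms in $\operatorname{dom}d$. Hence
$$Q_{-h}Q_h\omega=d(\iota M_{-h}Q_h\omega)+Q_h(\iota M_{-h}d\omega).$$
Since $g$ is Lipschitz in $y$, we have $(Q_h\alpha,\beta)=-(\alpha,Q_{-h}\beta)+O(\|\alpha\|\|\beta\|)$. Pairing the last display with $\omega$ therefore gives
$$\|Q_h\omega\|^2\le C\|Q_h\omega\|G+CG^2,\qquad G=\|\omega\|+\|d\omega\|+\|\delta\omega\|.$$
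So $\partial_y\omega\in L^2$. This settles $k=0$.

For $k=1$, the condition $D\omega\in L^2$ controls the remaining derivative on each side of the facet. By Green's formula, the tangential traces match because $\omega\in\operatorname{dom}d$, and the normal traces match because $\omega\in\operatorname{dom}\delta$.

**Step 2: $r\nabla\omega\in L^2$ for $k\ge2$.** By induction, $(r-\rho)_+\,\omega\in\mathcal H$ for $\rho>0$. Apply (3) and let $\rho\to0$.

**Step 3: $k=2$.** Fix $y$ and freeze the metric at $(y,0)$. The normal sectors there glue to a flat cone of angle $\theta(y)$, which we identify with $\Gamma$ by projecting along $\tau$. With the frozen matching conditions, the frozen operator $D_0=\sum_i c_{(y,0)}(dz^i)\partial_{z^i}$ is a sum of $2^{n-2}$ copies of the operator in Lemma 2.

On each ray of $\Gamma$, the actual matching map differs from the frozen one by a smooth factor equal to $I$ at $z=0$. Order the sectors cyclically. Extend each factor over the sector following its ray, constantly in the direction of that sector's other ray. This gives a piecewise smooth matrix $S=I+O(r)$, with bounded derivatives, such that $\eta=S\omega(y,\cdot)$ satisfies the frozen matching conditions. Uniformly in $y$,
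$$|D_0\eta|\le C\big(|D\omega|+|\partial_y\omega|+r|\nabla\omega|+|\omega|\big).$$
Apply Lemma 2 for almost every $y$ and integrate in $y$. Steps 1 and 2 give $\partial_z\omega\in L^2$.

**Step 4: $k\ge3$.** We combine a refined Kato inequality with a Hardy inequality. Fix a small $\varepsilon$, and take the support so small that $g$ is $\varepsilon$-close to $g_0$ on it. Put
$$u=|\omega|,\qquad \phi=\frac r{(\sqrt r+\sqrt\rho)^2},\qquad s=\frac{r\phi'}\phi\in[0,1].$$
Using the volume of $g_0$, define
$$N=\int\phi^2|\nabla\omega|^2,\quad I=\int\phi^2(\partial_ru)^2,\quad J=\int\frac{\phi^2u^2}{r^2},\quad T=\int\frac{2s\phi^2u\,\partial_ru}{r}.$$
Since $\phi\le r/\rho$, Step 2 shows that these are finite and that $\phi\omega\in\mathcal H$. Below, $C$ is independent of $\rho$, and the constants in $O(\varepsilon)$ depend only on $n$.

Apply (3) to $\phi\omega$. The terms $|\nabla\phi|^2u^2$ on the two sides cancel up to $O(\varepsilon)J$, leaving
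$$N+T\le O(\varepsilon)(N+J)+C. \tag{4}$$

Take an orthonormal frame $e_1,\dots,e_k$ perpendicular to the $y$-directions, with $e_1$ parallel to $\nabla r$. By Step 1, $f=\sum_{i\le k}c(e_i)\nabla_{e_i}\omega$ lies in $L^2$. From $|\nabla_{e_1}\omega|\le|f|+\sum_{i=2}^k|\nabla_{e_i}\omega|$ and Cauchy–Schwarz we get
$$\gamma I\le(1+O(\varepsilon))N+C,\qquad \gamma=\frac k{k-1}. \tag{5}$$

On each ray of $\Gamma$, use the variable $t=\log r$ and the weight $w=\phi^2r^{k-2}$. Then $\dot w=2aw$ with $a=s+(k-2)/2$, and $|\dot s|\le1/8$. Suppress the integration over the rays and over $y$. Integration by parts, and the inequality $\int(\dot u+au)^2w\,dt\ge0$, give
$$T=-\int(2as+\dot s)u^2w\,dt,\qquad I\ge\int(a^2+\dot s)u^2w\,dt.$$
There are no boundary terms, because $I$ and $J=\int u^2w\,dt$ are finite. Now $a\ge\frac12$, $\gamma-1\le\frac12$, and
$$\gamma a-2s\ge\frac{(k-2)^2}{2(k-1)}\ge\frac14.$$
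Therefore $\gamma I+T\ge J/16$. With (4) and (5), this gives $J\le O(\varepsilon)(N+J)+C$.

Also $|T|\le3\sqrt{NJ}$, so (4) bounds $N$ by an absolute multiple of $J+C$. For small $\varepsilon$, it follows that $N$ is bounded independently of $\rho$. As $\rho\to0$ we have $\phi\uparrow1$, so $\nabla\omega\in L^2$. ∎

### 2.3 Proof of Theorem C

A parallel form $\omega$ is a closed element of $\Omega$, and so is $*\omega$. Since $\int\omega\wedge*\omega=\|\omega\|^2$, *a nonzero parallel form has nonzero cohomology class*. This part needs no curvature assumption.

Let $\alpha\in\Omega^p$ be closed. Subtract its projection onto the closure of $d\Omega^{p-1}$, and call the result $\omega$. Then $d\omega=0$ and $\delta\omega=0$, so $\omega\in\mathcal H$ by Proposition 1.

On $p$-forms, each eigenvalue of $\sum\kappa_a\Pi_a$ is a sum of $p$ or of $n-p$ of the $\kappa_a$. Hence (2) and $(\mathrm B_p)$ show that $\omega$ is parallel.

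By Stokes' theorem, $\int(\alpha-\omega)\wedge\beta=0$ for every closed $\beta\in\Omega^{n-p}$. Poincaré duality gives $[\omega]=[\alpha]$. ∎

## 3. The de Rham theorem

In this section $\theta\le2\pi$, and $E\oplus F$ is a splitting of ranks $n_1,n_2>0$, with projections $P_E,P_F$. We write $\xi_E=P_E\xi$ and $\xi_F=P_F\xi$.

The faces need not be aligned with $E$ and $F$. We therefore split the tangent cones first, and then use flows to pass from the tangent cones to $X$.

### 3.1 Flows

**Lemma 3.** *Let $V$ be a piecewise smooth matching vector field. Its flow on $X^\circ$ is defined for all time at almost every point, and extends to a group $\varphi_t$ of bi-Lipschitz homeomorphisms of $X$. Along almost every trajectory, $\xi(t)=d\varphi_t\,\xi$ satisfies $\frac{D}{dt}\xi=\nabla_\xi V$.*

*Proof.* On $X^\circ$ the field is locally Lipschitz. So it has a local flow, which satisfies the variational equation almost everywhere. In particular $|d\varphi_t|\le e^{C|t|}$.

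A trajectory that approaches $Z$ spends time at least $c\rho$ in the $\rho$-neighbourhood of $Z$, for all small $\rho$. That neighbourhood has volume $O(\rho^2)$. By Fubini's theorem and the Jacobian bound, almost no trajectory reaches $Z$ in finite time. (This argument is Aizenman's [Ai].) Thus $\varphi_t$ is defined on an open set of full measure.

The operator $\delta d$ on functions has discrete spectrum. If $w$ is a finite sum of eigenfunctions, then $dw\in\mathcal H$ by Proposition 1. Hence $Vw\in H^1(X)$, and
$$(d(Vw),dw)=\int\langle\nabla_{\nabla w}V,\nabla w\rangle-\tfrac12(\operatorname{div}V)|\nabla w|^2=O(\|dw\|^2).$$
The facet terms cancel because $V$ and $dw$ are matching. Similarly $(Vw,w)=O(\|w\|^2)$.

Let $f$ be Lipschitz. By these estimates, the eigenfunction Galerkin approximations to $\partial_tw=Vw$, $w(0)=f$, are bounded in $H^1(X)$ on bounded time intervals. A weak limit solves this equation and has $w(t)\in H^1(X)$. It is constant along characteristics, so $w(t)=f\circ\varphi_t$ almost everywhere.

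Thus $f\circ\varphi_t$ lies in $H^1(X)$ and has bounded gradient, so it has a Lipschitz representative. Taking for $f$ the coordinates of an embedding of $X$, we see that $\varphi_t$ extends to a Lipschitz map. The group law extends by continuity. ∎

### 3.2 Product charts and rectangles

A *product chart* is an isometry from an open set, with its length metric, onto a product $U_1\times U_2$. We require $U_i$ to be a length space bi-Lipschitz to a ball in $\mathbb R^{n_i}$. We also require the two families of fibres to be tangent to $E$ and $F$ almost everywhere.

The transition maps have vanishing off-diagonal derivatives, so they are locally products of isometries. Suppose an open subset $Y'$ of a complete length space $Y$ is covered by product charts. Then the fibres assemble into two families of leaves, each leaf carrying its own length metric. A leaf whose closure lies in $Y'$ is complete.

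We use the classical construction from the proof of de Rham's theorem. Let $\alpha,\beta$ be unit-speed paths starting at $x$, in the two leaves $L_1,L_2$ through $x$. Their *rectangle* is the continuous map $H(s,t)$ that satisfies $H(s,0)=\alpha(s)$ and $H(0,t)=\beta(t)$, and has the local form $(a(s),b(t))$ in product charts.

The rectangle is unique and is constructed chart by chart. It is 1-Lipschitz, because transitions are products of isometries. By completeness, its continuation can stop only if it approaches $Y\setminus Y'$.

A rectangle is covered by finitely many charts, so it persists under small deformations of $\alpha$ and $\beta$. Its far corner does not move when their endpoints are fixed. As the endpoints vary, the corner defines a local isometry from the product of the leaves.

In particular, if $Y'=Y$, we obtain a local isometry $\tilde L_1\times\tilde L_2\to Y$ from the product of the universal covers. Its domain is complete, so it is a covering. **Theorem D therefore follows once $X$ is covered by product charts.**

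### 3.3 Flat cones

A *flat cone* will mean a piecewise Euclidean cone over a PL sphere, with finitely many convex cells and all ridge angles at most $2\pi$. It is an Alexandrov space of nonnegative curvature [BGP, 2.9]. By Milka's splitting theorem [BBI, 10.5.1], it splits along any line it contains.

Isometries of piecewise Euclidean spaces are PL, since they are conical near each point. A join factor of a PL sphere is a PL sphere, since it is the link of a simplex. So if a flat cone is a product of two polyhedral cones, both factors are flat cones.

**Lemma 4.** *Every splitting of a flat cone $K$ is induced by an isometry $K\cong K_1\times K_2$ with flat cones $K_1,K_2$.*

*Proof.* We use induction on $n$, the statement being trivial when a summand is zero. Let $W$ be the Euler field. It is tangent to all faces, hence matching, and $\nabla W=I$.

*Case 1: $K$ has a nonzero parallel vector field.* After projecting, we may assume that it is a unit field $e$ in $E$, say. The function $\ell=\langle e,W\rangle$ is continuous and linear on cells, with gradient $e$. By the volume argument in Lemma 3, $e$ has a complete trajectory. This is a line, since $\ell$ is 1-Lipschitz and increases along it at unit speed.

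Split $K$ along this line. The unit field of the $\mathbb R$-factor is parallel and agrees with $e$ along the line, so it equals $e$. Thus $K=\mathbb R\times\{\ell=0\}$. Apply the induction hypothesis to $\{\ell=0\}$ with the splitting $(E\cap e^\perp)\oplus F$.

*Case 2: there is no such field.* Then $n_1,n_2\ge2$, because the summands are oriented. The tangent cone at any $q\ne0$ has the parallel field $W(q)$. By Case 1, $K\setminus\{0\}$ is covered by product charts.

Put $\rho_1=|P_EW|$ and $\rho_2=|P_FW|$. Since $\nabla\rho_1^2=2P_EW$, the function $\rho_1$ is constant on $F$-leaves. Likewise $\rho_2$ is constant on $E$-leaves. Choose $x$ where both are positive. The leaves $L_1,L_2$ through $x$ stay away from $0$, so they are complete.

Let $Z_i\subset\tilde L_i$ be the zero set of $\rho_i$. Near a zero $q$, the function $\rho_i$ is the distance from $q$ in the leaf. So $Z_i$ is discrete, and its complement is connected. On a rectangle,
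$$|H(s,t)|^2=\rho_1(\alpha(s))^2+\rho_2(\beta(t))^2.$$
Hence the rectangle exists whenever $\alpha$ avoids $Z_1$ or $\beta$ avoids $Z_2$.

If both paths avoid these sets, the corner depends only on their endpoints in $\tilde L_1$ and $\tilde L_2$: deform one path at a time, keeping the other fixed. Rectangles in which only one path avoids its set extend this map continuously. We obtain a local isometry
$$f:(\tilde L_1\times\tilde L_2)\setminus(Z_1\times Z_2)\to K\setminus\{0\},\qquad |f|^2=\rho_1^2+\rho_2^2.$$

By completeness and the formula for $|f|$, rectifiable paths lift. So $f$ is a covering. Its target is simply connected, so $f$ is an isometry of length spaces.

Removing discrete sets does not change distances in these spaces. Completing gives $K\cong\tilde L_1\times\tilde L_2$. The fibres through the vertex are the polyhedral subcones $\{\rho_2=0\}$ and $\{\rho_1=0\}$. ∎

### 3.4 From the tangent cone to $X$

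Fix $p\in X$. Identify a neighbourhood of $p$ piecewise affinely with a neighbourhood of $0$ in its tangent cone $(K,g_0)$. The values of $E$ and $F$ at $p$ define a splitting of $K$. Let $u:K\to K_1$ and $v:K\to K_2$ be the projections given by Lemma 4. At almost every $x$ near $p$,
$$|du\,\xi|=|\xi_E|+O(|x|)|\xi|,\qquad |dv\,\xi|=|\xi_F|+O(|x|)|\xi|. \tag{6}$$

**Lemma 5.** *A neighbourhood $U$ of $p$ has bi-Lipschitz coordinates $(a,b)$, ranging over a product of Euclidean balls $U_1\times U_2$, such that $E=\ker db$ and $F=\ker da$ almost everywhere.*

*Proof.* We adapt the invariant-cone argument of stable manifold theory.

The Euler field $W$ of $K$ is matching for $g$, and $\nabla W=I+O(|x|)$. Fix a small $\varepsilon$. Choose a $g_0$-ball $B$ about $0$ on which $|\nabla W-I|$, $|g-g_0|$ and the error coefficients in (6) are at most $\varepsilon$. Cut off $W$ outside $B$. Let $\varphi_t$ and $\psi_t$ be the flows of $-P_EW$ and $-P_FW$ given by Lemma 3.

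In $B$, the speed of almost every trajectory decays at least like $e^{-t/2}$. So both flows fix $0$, and the forward orbits of a small $x$ stay within distance $4|x|$ of $0$. We work on a ball $B'$ one hundred times smaller than $B$, so that all trajectories used below stay in $B$.

For $\varphi_t$, the variational equation is $\frac D{dt}\xi=-P_E\nabla_\xi W$. It gives
$$|\xi_F(t)|=|\xi_F(0)|,\qquad |\xi_E(t)|\le e^{-t/2}|\xi_E(0)|+2\varepsilon|\xi_F(0)|\qquad(t\ge0). \tag{7}$$
For $-1\le t\le0$, the first identity still holds and $|\xi(t)|\le3|\xi(0)|$. The same statements hold for $\psi_t$ with $E$ and $F$ exchanged.

For $m\in\mathbb N$ define
$$\Phi_m=(u\circ\psi_m,\ v\circ\varphi_m):B'\to K_1\times K_2.$$
By (6) and (7), $|d\Phi_m\xi|=(1+O(\varepsilon))|\xi|$ almost everywhere, uniformly in $m$.

*We claim that $\Phi_m$ is injective.* For $x\ne y$ put
$$\alpha_j=d(u\varphi_jx,u\varphi_jy),\qquad\beta_j=d(v\varphi_jx,v\varphi_jy).$$
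The $g_0$-geodesics are polygonal and project to geodesics in both factors. Integrating (6) and (7) along them, for $\varphi_1$ and for $\varphi_{-1}$, gives
$$\alpha_{j+1}\le e^{-1/2}\alpha_j+O(\varepsilon)(\alpha_j+\beta_j),\qquad \beta_j\le\beta_{j+1}+O(\varepsilon)(\alpha_{j+1}+\beta_{j+1}).$$
This integration is legitimate. On a convex cell, an almost everywhere bound on the differential of a Lipschitz map by a constant norm integrates along every segment.

Suppose $\beta_0\ge\alpha_0$. Induction gives $\beta_j\ge\alpha_j$ and $\beta_{j+1}\ge(1-O(\varepsilon))\beta_j>0$ for all $j$. So $v\varphi_mx\ne v\varphi_my$. If instead $\alpha_0\ge\beta_0$, the same argument applies to $u\circ\psi_m$. This proves the claim.

Identify each $K_i$ with $\mathbb R^{n_i}$ by a bi-Lipschitz PL map. Then $\Phi_m$ is a Lipschitz homeomorphism onto an open set, and $L^{-1}|\xi|\le|d\Phi_m\xi|\le L|\xi|$ almost everywhere, with $L$ independent of $m$. Thus $\Phi_m$ is quasiconformal. Its inverse therefore lies in $W^{1,n}_{\rm loc}$ [Vä], and so is locally $L$-Lipschitz. Since $\Phi_m(0)=0$, the images contain a fixed product of balls $U_1\times U_2$.

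Shrink these balls and pass to uniform subsequential limits $\Phi_m\to\Phi=(a,b)$ and $\Phi_m^{-1}\to\Psi$. Both limits are Lipschitz, and $\Phi\Psi=\mathrm{id}$. The set $U=\Psi(U_1\times U_2)$ is open by invariance of domain.

Finally, (7) gives $|d(v\circ\varphi_m)\xi|\le Ce^{-m/2}|\xi|$ for $\xi\in E$. Weak convergence of derivatives yields $db|_E=0$. Similarly $da|_F=0$. ∎

**Lemma 6.** *For suitable metrics on $U_1$ and $U_2$, these coordinates form a product chart.*

*Proof. The metric tensor splits.* Let $h=\langle db^i,db^j\rangle$, and let $\mu$ be the volume form of $F$. Take a smooth $(n_1-1)$-form $\beta$ with compact support in $U\cap X^\circ$. Define $Y$ by $\iota_Y\mathrm{vol}=\beta\wedge\mu$.

The field $Y$ is Lipschitz and tangent to $E$. Its flow preserves $b$. It also preserves $|\xi_F|$, since $\nabla Y$ takes values in $E$. Hence it preserves $h$, and
$$0=\int h\operatorname{div}Y\,\mathrm{vol}=\int d\beta\wedge h\mu.$$
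So $h\mu$ is weakly closed on $U\cap X^\circ$. It is bounded and $Z$ has codimension two, so it is weakly closed on $U$.

In coordinates, $\mu=J\,db^1\wedge\dots\wedge db^{n_2}$ with $J\ne0$. Closedness of $\mu$ and of $h\mu$ says that $J$ and $hJ$ are independent of $a$. Together with the symmetric argument, this gives $g=g_1(a)+g_2(b)$ almost everywhere.

*The distance splits.* On $U_i$ define
$$d_i(x,y)=\sup\{f(x)-f(y): f\text{ Lipschitz},\ |df|_{g_i}\le1\text{ a.e.}\}.$$
The same formula on $U$ gives its length metric $d_U$, because $g$ is piecewise smooth. The test functions $\lambda_1f_1(a)+\lambda_2f_2(b)$ with $\lambda_1^2+\lambda_2^2=1$ show that $d_U^2\ge d_1^2+d_2^2$.

Restricting 1-Lipschitz functions on $U$ to almost every fibre, and using continuity, shows that $d_U=d_i$ on every fibre. Each fibre is then a 1-Lipschitz retract of $U$, so $d_i$ is a length metric.

For $q\in U$, let $v_q$ be the projection $v$ associated with the tangent cone at $q$. By (6), Fubini's theorem and continuity,
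$$v_q\text{ is }O(r)\text{-Lipschitz on the }r\text{-ball about }q\text{ in the }E\text{-fibre through }q. \tag{8}$$
So whenever a curve in that fibre is differentiable at $q$, its velocity lies in $E(q)$. The same holds for $F$.

Let $a(s)$ and $b(t)$ be unit-speed paths in $U_1$ and $U_2$, and put $H(s,t)=\Psi(a(s),b(t))$. In barycentric coordinates, this Lipschitz map is differentiable almost everywhere. Its differential is tangent to the open face containing $H(s,t)$. The two partial derivatives have length at most one, and they are orthogonal by the preceding paragraph. So $H$ is 1-Lipschitz on the Euclidean rectangle. This proves $d_U^2\le d_1^2+d_2^2$. ∎

By §3.2, Theorem D is proved.

## 4. Holonomy and the factors

From now on $X$ is simply connected and $\theta\le2\pi$. Fix $o$ in the interior of a simplex and put $T=T_oX$. Parallel transport is defined simplex by simplex, using the matching identifications.

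Let $\mathfrak g\subset\mathfrak{so}(T)$ be the Lie algebra generated by all parallel transports to $o$ of:

* the curvature endomorphisms $R(x,y)$;
* the bivectors $\nu\wedge e_a$ at facet points where $\kappa_a\ne0$;
* the unit normal bivectors at ridge points where $\theta<2\pi$.

Generators of the last two kinds are simple bivectors.

**Lemma 7.** *Evaluation at $o$ identifies parallel forms with $\mathfrak g$-invariant elements of $\Lambda T^*$.*

*Proof.* A parallel form is annihilated by $R(x,y)$, and by $\nu\wedge Ae_a$ because of (1). At a ridge point it is fixed by the rotation through $\theta$ in the normal plane. If $0<\theta<2\pi$, it is therefore fixed by every rotation in that plane.

Conversely, the invariant forms transport to a subbundle over $X^\circ$. On this subbundle the connection is flat in each simplex, and the two connections agree along each facet by (1). The monodromy around a ridge is trivial, as one sees by shrinking the loop. Loops around ridges normally generate $\pi_1(X^\circ)$. So the subbundle is spanned by parallel forms. ∎

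There is no nonzero invariant vector, by §2.3 and the vanishing of $H^1(X;\mathbb R)$. Decompose $T=T_1\oplus\dots\oplus T_k$ orthogonally into irreducible $\mathfrak g$-modules.

Every generator of $\mathfrak g$ is a value of an algebraic curvature tensor $S$ with values in $\mathfrak g$. For a simple bivector $\zeta$, take $S=\zeta\otimes\zeta$. By pair symmetry, $S(T_i,T_j)=0$ for $i\ne j$. The Bianchi identity then gives $S(T_i,T_i)T_j=0$. Hence
$$\mathfrak g=\bigoplus_i\mathfrak g_i,\qquad(\Lambda T^*)^{\mathfrak g}=\bigotimes_i P_i,\qquad P_i=(\Lambda T_i^*)^{\mathfrak g_i},$$
where $\mathfrak g_i\subset\mathfrak{so}(T_i)$ is nonzero and irreducible.

The volume form of $T_i$ is invariant. By Lemma 7, $T_i$ extends to an oriented parallel distribution $E_i$. For a set $I$ of indices, Theorem D gives $X=L_I\times L_{I^c}$, where $L_I$ is the leaf of $\bigoplus_{i\in I}E_i$ through $o$.

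By Fubini's theorem and continuity, each leaf of a smaller such distribution lies in a leaf of any larger one. For disjoint $I$ and $J$, we therefore have $L_I\times L_J\subset L_{I\cup J}$. These are closed connected manifolds of the same dimension, so they are equal. Inductively,
$$X=X_1\times\dots\times X_k,\qquad X_i=L_{\{i\}}.$$

A parallel form in $P_i$ is closed and involves only covectors of $E_i$. Product charts show that it is the pullback of a closed bounded form on $X_i$. On a Lipschitz manifold, bounded forms with bounded exterior derivative compute real cohomology [GKS]. By §2.3, we obtain injective ring maps $P_i\to H^*(X_i;\mathbb R)$.

Comparing dimensions by Theorem C and the Künneth formula gives
$$P_i^2\cong H^2(X_i;\mathbb R)\ \text{ under }(\mathrm B_2),\qquad P_i\cong H^*(X_i;\mathbb R)\ \text{ under all }(\mathrm B_p). \tag{9}$$

### Proof of Theorem A

The space $P_i^2$ consists of the skew maps that commute with $\mathfrak g_i$. By Schur's lemma, its dimension is $0$, $1$ or $3$.

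Suppose it is $3$. Then $\mathfrak g_i\subset\mathfrak{sp}(m)$, which contains no element of rank two. So $\mathfrak g_i$ is generated by transports of values of $R_i=R|_{E_i}$. Curvature tensors with values in $\mathfrak{sp}(m)$ are Ricci-flat. Thus on $\Lambda^2E_i^*$, the operator $\mathcal R$ is $-2$ times the curvature operator of $R_i$. It is traceless and nonnegative, so $R_i=0$ everywhere. This contradicts $\mathfrak g_i\ne0$. By (9), $b_2(X_i)\le1$.

For (1), suppose $b_2(X)\ge2$. Then there are at least two factors. They are closed and simply connected, so there are exactly two and both are 2-spheres. If $b_2(X)\le1$, Freedman's classification gives $S^4$ or $\mathbb{CP}^2$, since the Kirby–Siebenmann invariant of a PL manifold vanishes.

For (2), each $X_i$ is a retract of $X$. Its integral cohomology is therefore torsion-free and generated in degree two. As $b_2(X_i)\le1$, this ring is a truncated polynomial ring, so the simply connected manifold $X_i$ is a homotopy complex projective space. The Poincaré polynomial of $X$ determines the dimensions of the factors. ∎

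## 5. Proof of Theorem B

**Lemma 8.** *An irreducible subalgebra $\mathfrak h\subset\mathfrak{so}(V)$ that contains a nonzero simple bivector is either $\mathfrak{so}(V)$ or the unitary algebra of an orthogonal complex structure on $V$.*

*Proof.* Let $\zeta=e_1\wedge e_2\in\mathfrak h$, with plane $P$. We may assume $\dim V>2$. The eigenspaces of $(\operatorname{ad}\zeta)^2$ give $\mathfrak h=\mathfrak h_0\oplus\mathfrak h_1$, where $\mathfrak h_0$ preserves $P$ and $0\ne\mathfrak h_1\subset P\wedge P^\perp$. In suitable orthonormal bases, an element of $\mathfrak h_1$ has the form $a\,e_1\wedge f_1+b\,e_2\wedge f_2$ with $a\ge b\ge0$.

Suppose $a>b$ for some element. If $b=0$, this element and $\zeta$ generate $\mathfrak{so}(3)$. If $b>0$, they generate $\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, because its two components have distinct nonzero norms, proportional to $a\pm b$. So we can choose a maximal subspace $Q$ with $\dim Q\ge3$ and $\mathfrak{so}(Q)\subset\mathfrak h$. As an $\mathfrak{so}(Q)$-module,
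$$\mathfrak h=\mathfrak{so}(Q)\oplus(Q\wedge S)\oplus(\mathfrak h\cap\mathfrak{so}(Q^\perp))$$
for some $S\subset Q^\perp$. Maximality gives $S=0$, and irreducibility then gives $Q=V$.

Otherwise $\mathfrak h_1=\{e_1\wedge x+e_2\wedge Jx:x\in S\}$, for a subspace $S\subset P^\perp$ and an isometric linear map $J$. Bracketing with $\zeta$ shows that $JS=S$ and $J^2=-1$. Put $Je_1=e_2$ and $Je_2=-e_1$.

Since $\mathfrak h_0$ normalizes $\mathfrak h_1$, it preserves $S$ and commutes with $J$. So $V=P\oplus S$ and $\mathfrak h\subset\mathfrak u(V)$. Finally, $\mathfrak h_1$ generates $\mathfrak{su}(V)$, and $\zeta\notin\mathfrak{su}(V)$. ∎

Assume that $X$ has nonnegative curvature operator. If $\mathfrak g_i$ is the full orthogonal or unitary algebra, then $P_i$ is generated by the volume form or by the Kähler form. By (9), $X_i$ has the real cohomology ring of a sphere or of a complex projective space. When the simplices are flat, Lemma 8 shows that these are the only cases.

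Now suppose that $\mathfrak g_i$ is neither of these algebras. By Lemma 8 it contains no nonzero simple bivector. A simple bivector in $\mathfrak g$ has rank two, so it lies in a single summand, and it therefore acts trivially on $T_i$. We show that $X_i$ is a symmetric space.

**The tensor $R_i$ is matching.** By (1), the two connections on $E_i$ agree along each facet. So the jump of $R_i$ is a symmetric operator on bivectors that vanishes on $\Lambda^2\nu^\perp$. Its image consists of simple bivectors $\nu\wedge x$ and lies in a transport of $\mathfrak g_i$. Hence the jump is zero.

**The tensor $R_i$ is parallel.** We use two classical facts.

* An algebraic curvature tensor with values in an irreducible subalgebra, other than the full orthogonal or unitary algebra, is Einstein. This follows from Simons' theorem and the list of groups transitive on spheres; see [Si] and [Be, Chs. 10 and 14].
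* If a curvature operator is nonnegative, then its Weitzenböck term, evaluated on the curvature tensor itself, is nonnegative [Ta].

Inside a simplex, the metric is locally a product, and $R_i$ is the curvature of an Einstein factor of dimension at least three. So $R_i$ is closed and coclosed as a 2-form with values in $\Lambda^2E_i$.

Identity (2) holds for forms with these coefficients by the same proof, since the coefficient connections agree along facets. Applied to $R_i$, its left side vanishes and all three terms on the right are nonnegative. Thus $\nabla R_i=0$.

The image of $R_i$ at $o$ now generates $\mathfrak g_i$, and $R_i$ is $\mathfrak g_i$-invariant. By Cartan's construction, $R_i$ is the curvature tensor of a simply connected irreducible symmetric space $M$. This space is compact, because $R_i$ is nonnegative and nonzero.

**The factor $X_i$ is isometric to $M$.** Consider the bundle over $X^\circ$ of pairs $(y,\lambda)$, where $y\in M$ and $\lambda:(E_i)_x\to T_yM$ is an isometry preserving curvature. Transport such pairs along a path $\gamma$ by requiring that $\dot y=\lambda P_{E_i}\dot\gamma$ and that $\lambda$ be parallel.

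This connection is flat on each simplex by Cartan's local isometry theorem. It agrees along facets, and its monodromy around ridges is trivial. Since $X$ is simply connected, there is a global flat section. It gives a continuous, piecewise smooth map $f:X\to M$ with $df=\lambda P_{E_i}$ and $\lambda$ matching.

Fix $p$ in the leaf $X_i$, and write its tangent cone in $X$ as $K_1\times K_2$, with $K_1$ tangent to $E_i$. All ridge angles of $K_1$ equal $2\pi$, since $\mathfrak g_i$ contains no simple bivector.

The differential of $f$ at $p$ has the form $\lambda_p\circ u$. Here $\lambda_p:K_1\to T_{f(p)}M$ is a local isometry off the faces of codimension three. It is in fact an isometry, by induction on the codimension: at each remaining face it induces a covering of the simply connected normal sphere.

On the $r$-ball about $p$, in normal coordinates at $f(p)$, the difference $f-\lambda_p\circ u$ has Lipschitz constant $O(r)$. By (8), $u$ is $(1+O(r))$-bi-Lipschitz on the $r$-ball in $X_i$. The same therefore holds for $f$.

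Hence $f|_{X_i}$ is a length-preserving local homeomorphism. It is a covering of the simply connected space $M$, so it is an isometry. ∎
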